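\documentclass[pra,onecolumn,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}
\def\FF{{\mathcal F}}\def\KK{{\mathcal K}}\def\OO{{\mathcal O}}
\def\UU{{\mathcal U}}\def\PP{{\mathcal P}}\def\NN{{\mathcal N}}
\def\R{{\mathbb R}}\def\E{{\mathbb E}}\def\Prob{{\mathbb P}}
\def\vol{{\rm vol}}\def\dist{{\rm dist}}\def\supp{{\rm supp}\,}
\def\ve{\varepsilon}\def\media#1{\langle #1\rangle}
\def\0{\noindent}\def\*{\vskip2mm}
\begin{document}

\centerline{\bf\Large Fluctuation Theorem and Initial Chaos}
\*\centerline{Claude. Autonomous unpublished manuscript}\*

\0{\bf Abstract:} {\it Initial data need only have a dimension larger than
the dimension lost by the stationary state: a threshold for the fluctuation
theorem.}

\section{Initial chaos}

{\it Une cause tr\`es petite, qui nous \'echappe, d\'etermine un effet
consid\'erable que nous ne pouvons pas ne pas voir, et alors nous disons que
cet effet est d\^u au hasard.}
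\*

Poincar\'e, to whom these words are due, \cite{Po08}, explained the odds of
roulette by giving the initial push an unknown probability density and
showing that its form does not matter. The theory of Sinai, Ruelle and Bowen
starts from the same assumption: in a chaotic system, data chosen with a
density have a unique statistics, the SRB distribution, \cite{Si72,Bo75}. In
his review \cite{Ga19} Gallavotti regards the assumption as a law of physics,
called ``initial chaos'', and follows its consequences up to the fluctuation
theorem.

The fluctuation relation appeared in \cite{ECM93} and, for transients, in
\cite{ES94}. It was proved for reversible transitive Anosov maps by
Gallavotti and Cohen, \cite{GC95}, and for flows by Gentile, \cite{Ge98}. The
underlying large deviation function is the same for the volume and for the SRB
distribution, \cite{Ki90,Yo90}. Later work extended the theory to expansive
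systems with specification and to weak Gibbs states, \cite{MV03,CJPS}, and
the large deviation principle to Gibbs measures on a single unstable
manifold, \cite{Pa25}. In these results the initial distribution has a Gibbs
property along the unstable manifolds. To give the physical large deviation
function it has to be spread over {\it all} the expanding directions.

A protocol with a few fluctuating controls produces instead data on a curve,
or on some other thin set. For time averages this is harmless: by Fubini's
theorem almost every translate of any distribution has the SRB statistics.
But the fluctuation theorem concerns exponentially rare data, which a thin
set may miss altogether. Indeed singular distributions are a known cause of
failure of integral fluctuation relations, \cite{MFU14}, and so is
insufficient sampling, \cite{Ja06}.

Here the fluctuation theorem is proved for singular protocols, for every
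reversible transitive Anosov map in any dimension and for almost every
placement of the protocol. The dimension needed to see the time reversal of
the typical entropy production is the {\it dimension lost by the SRB
distribution}. This tends to $0$ with the forcing. So at small forcing data on
a line segment, or on a Cantor subset of it, obey the theorem, whatever the
number of expanding directions.

\section{Stationary states and dimension}
\label{sec2}

Phase space $\FF$ is a compact connected manifold of dimension $d$, with
normalized volume $\vol$. The evolution $S$ is a transitive Anosov
diffeomorphism of class $C^2$. Its unstable and stable spaces $E^u,E^s$ have
dimensions $d^u,d^s$. The metric is chosen so that $S^{-1}$ contracts $E^u$,
and $S$ contracts $E^s$, by at least a factor $e^{-\kappa}<1$. Put
$$\sigma=-\log|\det DS|,\qquad \varphi=\log|\det (DS|_{E^u})|,\qquad
L_n(x)=\frac1n\sum_{j<n}\delta_{S^jx},$$
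and let $\sigma_n,\varphi_n$ be the sums of $\sigma,\varphi$ over $n$ steps.
Time reversal is a diffeomorphism $I$ with $I^2=1$ and $IS=S^{-1}I$. The SRB
distribution is $\mu_+$, and $\mu_-=I\mu_+$ is that of $S^{-1}$. It is supposed
that $\media\sigma=\int\sigma\,d\mu_+>0$.

For an invariant probability $\nu$ of entropy $h(\nu)$ let
$J(\nu)=\int\varphi\,d\nu-h(\nu)\ge0$, and set $J=\infty$ on the other
probabilities. The function $J$ is lower semicontinuous. It is the large
deviation rate of $L_n$ under $\vol$ and under $\mu_+$, \cite{Ki90,Yo90}. Hence
$\sigma_n/(n\media\sigma)$ has the concave large deviation function
$$s(p)=-\min\Big\{J(\nu):\ \int\sigma\,d\nu=p\media\sigma\Big\}.$$
For $p$ in an interval $(-p^*,p^*)$, $p^*>1$, the minimum is reached at a
unique measure $\mu_p$. It is a Gibbs state, so it is mixing and has full
support, and $\mu_{\pm1}=\mu_\pm$. Time reversal gives
$J(I\nu)=J(\nu)+\int\sigma\,d\nu$, and therefore the classical theorem,
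\cite{GC95}:
\begin{equation}\label{FT}
s(-p)=s(p)-p\media\sigma .
\end{equation}

Dimension enters through the theory of Ledrappier and Young, \cite{LY85}. Let
$\nu$ be ergodic, with distinct positive exponents $\lambda_1>\dots>\lambda_q$
of multiplicities $d_i$. Let $W^i(z)$ be the strong unstable manifold
associated with $\lambda_1,\dots,\lambda_i$. Let $\nu^i_z$ be the conditional
measures on a measurable partition $\PP_i$ subordinate to $W^i$, and let
$B^i(z,n,\eta)$ be the set of points of $W^i(z)$ that stay $\eta$-close to $z$,
along the leaves, for $n$ steps. Then almost everywhere
\begin{equation}\label{hi}
\lim_{\eta\downarrow0}\limsup_{n\to\infty}-\frac1n\log\nu^i_z(B^i(z,n,\eta))=h_i
\end{equation}
is a constant, and $h_q=h(\nu)$. With $h_0=0$, the numbers
$\gamma_i=(h_i-h_{i-1})/\lambda_i$ lie in $[0,d_i]$, and $\sum\gamma_i$ is the
dimension of $\nu$ along the unstable manifolds. The {\it defect} of $\nu$ is
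$$\Delta(\nu)=\sum_i(d_i-\gamma_i),\qquad\text{while}\qquad
J(\nu)=\sum_i(d_i-\gamma_i)\lambda_i .$$

For $0\le D\le d^u$ let $\Lambda_D(\nu)$ be the sum of the $D$ largest
exponents, counted with multiplicity and interpolated linearly in
$D$.\footnote{For a non ergodic $\nu$ the exponents are averaged over the
ergodic components.} The {\it Lyapunov defect} $\Delta_L(\nu)$ is the solution
$D$ of $\Lambda_D(\nu)=J(\nu)$. For ergodic $\nu$ the formulae above give
$$\Delta_L(\nu)\le\Delta(\nu)\le J(\nu)/\kappa .$$
In particular $\Delta(\mu_+)=0$.

The pointwise dimension of an ergodic measure exists and is the sum of its
stable and unstable dimensions, \cite{BPS99}. The measure $\mu_-$ has full
stable dimension, it has the same dimension as $\mu_+$ and the opposite
exponents, and $J(\mu_-)=\media\sigma$. It follows that
$$\Delta_*:=\Delta(\mu_-)=d-\dim\mu_+,\qquad \Delta_L(\mu_-)=d-d_{KY},$$
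where $d_{KY}$ is the Kaplan--Yorke dimension of $\mu_+$, \cite{KY79}.

\section{Protocols and fluctuations}
\label{sec3}

A {\it protocol} consists of a compactly supported probability $\rho$ on a
space $\R^M$ of controls, and a Lipschitz map $\Phi$ from $\supp\rho$ into a
coordinate chart $U\subset\R^d$ of $\FF$. It has {\it dimension} $D>0$ if

(i) for every $a<D$, the restriction of $\rho$ to some set of positive measure
has finite energy $\iint|\omega-\omega'|^{-a}d\rho\,d\rho$;

(ii) $\supp\rho$ has upper box dimension at most $D$.

The uniform distribution on $[0,1]^M$ has $D=M$, and the natural measures on
self-similar Cantor sets give every $D\in(0,1)$. Below, the validity of a
fluctuation relation uses only (i), and its failure only (ii).

A {\it placement} is a pair $\theta=(A,b)$, a $d\times M$ matrix and a vector,
such that
$$\Phi_\theta(\omega)=\Phi(\omega)+A\omega+b$$
still maps $\supp\rho$ into $U$. The initial data are distributed with the image
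$\rho_\theta$ of $\rho$ under $\Phi_\theta$. The placement is chosen once, and it
is {\it not averaged over}. ``Almost every'' refers to Lebesgue measure on the
open set of placements, and $\Prob$ is any probability on that set with bounded
density and compact support.\footnote{Since $\Phi$ is arbitrary, the statements
are of the kind called prevalent in \cite{HSY92}. With $\Phi$ constant and
$\rho$ uniform on $[0,1]$ they concern almost every straight segment. Some
placements must be excluded: on a stable manifold $\sigma_n$ does not
fluctuate.}

The observation lasts $n$ steps and starts after a prescribed waiting time
$T_n\ge0$. Consider
$$\frac1n\log\rho_\theta\Big\{x:\ \Big|\frac{\sigma_n(S^{T_n}x)}{n\media\sigma}
-p\Big|<\delta\Big\}.$$
If its upper and lower limits as $n\to\infty$ tend to a common value as
$\delta\to0$, that value is called $s_\theta(p)$.
\*

\0{\bf Theorem 1} (fluctuation theorem for singular protocols): {\it Fix a
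protocol of dimension $D$ and any waiting times. For almost every $\theta$, one
has $s_\theta(p)=s(p)$ at all $p\in(-p^*,p^*)$ with $\Delta(\mu_p)<D$. Hence
$$s_\theta(-p)=s_\theta(p)-p\media\sigma\qquad\text{if}\qquad
D>\max\{\Delta(\mu_p),\Delta(\mu_{-p})\}.$$
This covers $p=\pm1$ if $D>d-\dim\mu_+$, and all $|p|\le1$ if
$D>\media\sigma/\kappa$.}
\*

In the next two theorems $T_n=0$. The fluctuation theorem has an integrated
form: the average of $e^{-\sigma_n}$ is $1$ under the volume, and stays between
two positive constants under $\mu_+$. For a protocol put
$Z_n(\theta)=\int e^{-\sigma_n}d\rho_\theta$.
\*

\0{\bf Theorem 2} (threshold): {\it
\\(a) If $D>d-\dim\mu_+$, the sequence $\log Z_n$ is bounded in
$\Prob$-probability.
\\(b) If $D<d-\dim\mu_+$, then $Z_n\to0$ in $\Prob$-probability.
\\(c) If $D<d-d_{KY}$, then for almost every $\theta$ the fluctuation relation
fails at $p=1$. One has $s_\theta(1)=0$, while the upper limit defining
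$s_\theta(-1)$ is strictly less than $-\media\sigma$.}
\*

So $\Delta_*$ is the exact threshold for the integrated relation in every
system. It is also the exact threshold for the relation at $p=1$ whenever the
Kaplan--Yorke formula $\dim\mu_+=d_{KY}$ holds. In the conformal case the
whole large deviation function can be found, on both sides of the threshold.
\*

\0{\bf Theorem 3} (conformal case): {\it Suppose that each ergodic measure has
only one distinct positive exponent, as happens on surfaces. For almost every
$\theta$, under $\rho_\theta$, the measures $L_n$ obey a large deviation
principle. Its rate is $J(\nu)$ if $d^uJ(\nu)\le D\int\varphi\,d\nu$, and
$\infty$ otherwise. In particular, for $|p|<p^*$, one has $s_\theta(p)=s(p)$ if
and only if $\Delta(\mu_p)\le D$.}
\*

The proofs occupy the next three sections. Averaging over affine maps against
an energy integral is the method of the intersection theorems of Mattila and
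Kahane, \cite{Ma84,Ka86}. Two further things are needed here. The sets to be
met depend on $n$ and have different widths in different directions, so their
distribution must be controlled at all scales at once. And they must be met by
almost every placement, not just by a positive fraction of placements.

\section{Cylinders and balls}
\label{sec4}

Fix a Markov partition into $R$ rectangles of small diameter. Its boundary is
negligible for the volume and for every ergodic measure of full support. A
{\it word} $w$ is an admissible string of rectangles, and the {\it cylinder}
$[w]$ is the set of points whose first iterates visit them. A {\it plaque} is
the intersection of a rectangle with a local unstable manifold. A small
unstable ball meets at most one plaque of each rectangle. Leaf volume is
$\vol^u$, the letters $C,c$ denote positive constants, and $\asymp$ means
equality up to bounded factors. The following facts are standard,
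\cite{Si72,Bo75}.
\*

(M1) Two orbits that are close at times $0,\dots,n-1$ are, at time $k$, within
$C(e^{-ck}+e^{-c(n-k)})$ of each other. So $\varphi_n,\sigma_n$ are constant up
to a bounded error on a cylinder of length $n$, and are written
$\varphi_n(w),\sigma_n(w)$.

(M2) For every plaque $W$ of the first rectangle of $w$,
$$\vol^u(W\cap[w])\asymp\vol([w])\asymp\mu_+([w])\asymp e^{-\varphi_n(w)},
\qquad \mu_-([w])\asymp e^{-\varphi_n(w)-\sigma_n(w)}.$$

(M3) In a rectangle, $\vol$ is an integral of $\vol^u$ over the plaques, with a
density bounded above and below. The plaques that meet a ball of radius $r$
have transverse measure at most $Cr^{d^s}$.
\*

Let $\nu$ be mixing and of full support, and write $h,J,\Delta$ for
$h(\nu),J(\nu),\Delta(\nu)$. Let $\ve$ be small compared with $c$, $\kappa$ and
the gaps between the exponents. The constant implied in $O(\ve)$ depends only on
$S$ and $\nu$, while $C$ may depend on $\ve$ too. Given a set $\Gamma$, put
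$$\pi(w)=\frac{\nu(\Gamma\cap[w])}{\nu(\Gamma)},\qquad
G_n=\sum_{|w|=n}\pi(w)\,e^{\varphi_n(w)}\,1_{[w]} .$$
The density $G_n$ gives each cylinder essentially its $\nu$-weight and spreads
that weight uniformly. The main estimate says that, at every scale, $G_n$ is no
more concentrated than $\nu$ is.\footnote{The counting with partial entropies
comes from \cite{LY85}. Related estimates for the measure of elongated sets are
in \cite{BO24}.}
\*

\0{\bf Lemma 1:} {\it There is a set $\Gamma$ with $\nu(\Gamma)>\frac12$, on
which $L_n\to\nu$ uniformly, such that for all $n$ and all small unstable balls
$B$, of radius $r$,}
$$G_n\le Ce^{n(J+O(\ve))},\qquad
\int_BG_n\,d\vol^u\le C\,r^{\,d^u-\Delta-O(\ve)} .$$

\0{\it Proof.} Write $r=e^{-t}$ and $\lambda_{q+1}=0$.
\*

{\it Step 1: cones.} At almost every $z$ the Oseledets spaces
$E_1,\dots,E_q\subset E^u$ carry Lyapunov norms, in which $DS$ expands $E_i$ by
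a factor between $e^{\lambda_i-\ve}$ and $e^{\lambda_i+\ve}$. Let $\|v\|$ be the
largest of the Lyapunov norms of the components of $v$. It differs from $|v|$ by
at most a factor $\ell(z)$, where $\ell(S^{\pm1}z)\le e^\ve\ell(z)$. Fix
$\ell_0$ with $\nu(\ell\le\ell_0)>1-\ve$.

Let $x,x'\in B$ have the same first $j$ symbols as $z$. In the exponential chart
at $S^kz$, let $v_k$ be the $E^u$ component of $S^kx'-S^kx$. Both points lie on
one unstable disc, which is a graph over $E^u(S^kz)$, so
$|v_k|\asymp\dist(S^kx,S^kx')$. By (M1) and the H\"older continuity of $E^u$,
after decreasing $c$,
$$v_{k+1}=(DS(S^kz)+R_k)v_k,\qquad |R_k|\le C(e^{-ck}+e^{-c(j-k)}).$$
Split $v=v^\le+v^>$ into its components of index $\le i$ and $>i$. Call
$\{\|v^\le\|\ge\|v^>\|\}$ the {\it $i$-cone}. If $R_k$ has Lyapunov norm below a
constant depending on $\ve$, then

-- if $v_k$ is in the $i$-cone, so is $v_{k+1}$, and
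$\|v_{k+1}\|\ge e^{\lambda_i-2\ve}\|v_k\|$;

-- otherwise $\|v^>_{k+1}\|\le e^{\lambda_{i+1}+2\ve}\|v_k\|$.

\0Two consequences will be used.

First suppose that $\ell(z)\le\ell_0$, and let $w$ be the word of length $n$ of
$z$. Take $j=n$ large and $k_0=\lceil3\ve n/c\rceil$. Then $R_k$ is small in
Lyapunov norm for $k_0\le k\le n-k_0$. In the coordinates
$E_1\oplus\dots\oplus E_q$, the set $S^{k_0}(B\cap[w])$ has diameter at most
$Ce^{-t+O(\ve)n}$. If two of its points have the same coordinates of index $>i$,
their difference is in the $i$-cone. It then grows at rate at least
$\lambda_i-2\ve$ until time $n-k_0$, so initially it is at most
$Ce^{-\lambda_in+O(\ve)n}$. Integrate over $E_1$, then over $E_2$, and so on.
Since $S^{-k_0}$ decreases leaf volume,
\begin{equation}\label{slice}
\vol^u(B\cap[w])\le C\exp\Big(-\sum_id_i\max(\lambda_in,t)+O(\ve)n\Big).
\end{equation}
For bounded $n$ this is trivial.

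Next suppose instead that $\ell(S^jz)\le\ell_0$, with $j$ large, so that
$\ell(S^kz)\le\ell_0e^{\ve(j-k)}$. Now $R_k$ is small for
$k_0=\lceil3\ve j/c\rceil\le k\le j-k_1$, where $k_1$ depends only on
$\ve,\ell_0$. One has $\|v_{k_0}\|\le Ce^{-t+O(\ve)j}$. While $v_k$ is outside
the $i$-cone it grows at rate at most $\lambda_{i+1}+2\ve$. Once inside, it grows
at rate at least $\lambda_i-2\ve$ until time $j-k_1$, when its norm is bounded.
Returning to the Riemannian metric, for $k_0\le k\le j$ and $0\le i\le q$,
\begin{equation}\label{sep}
\dist(S^kx,S^kx')\le C_0e^{-(\lambda_i-3\ve)(j-k)}
+C_0e^{-t+(\lambda_{i+1}+\alpha\ve)j}.
\end{equation}
The first term is absent if $i=0$. Here $\alpha$ is independent of $\ve$, and
$C_0$, which absorbs the last $k_1$ steps, depends only on $\ve,\ell_0$.
\*

{\it Step 2: few words on a strong unstable leaf.} Put $V_0(z)=\{z\}$ and, for
$i\ge1$,
$$V_i(z)=\{z':\ \dist(S^{-k}z,S^{-k}z')\le C_0e^{-(\lambda_i-3\ve)k}
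\ \text{ for all }k\ge0\}.$$
Since $\lambda_i-3\ve>\lambda_{i+1}$, the strong unstable manifold theorem,
\cite{Ru79}, shows that for almost every $z$ the set $V_i(z)$ lies in a bounded
part of the leaf $W^i(z)$. Choose $\eta$ so that the $2\eta$-neighborhood of the
boundary of the partition has measure $<\ve/2$.

By (\ref{hi}) and the ergodic theorem there are $r_0,N_0$, an integer $N$ with
$e^{\ve N}\ge\max(2,N_0)$, and a compact set $K\subset\{\ell\le\ell_0\}$ with
$\nu(K)>1-2\ve$, such that for $z\in K$ and $i\ge1$:

-- the atom $\PP_i(z)$ contains the ball of radius $r_0$ about $z$ in $W^i(z)$,
and $N_0$ balls of radius $r_0/3$ in $W^i(z)$ cover $V_i(z)$;

-- $\nu^i_z(B^i(z,N,\eta))\ge e^{-N(h_i+\ve)}$;

-- the orbit of $z$ never meets the boundary, and at most $\ve N$ of its first
$N$ points are within $2\eta$ of it.

By the first property $K\cap V_i(z)$ meets at most $N_0$ atoms. By the second,
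a maximal $(N,2\eta)$-separated subset of $K$ in one atom has at most
$e^{N(h_i+\ve)}$ points. By the third, the points that stay $2\eta$-close to one
of these have at most $R^{\ve N}$ words of length $N$. Thus, for $0\le i\le q$
and $z\in K$,
\begin{equation}\label{list}
\text{the points of }K\cap V_i(z)\text{ have at most }e^{N(h_i+O(\ve))}
\text{ words of length }N.
\end{equation}

Let $V_i^L(z)$ be defined by imposing the inequalities only for $0\le k\le L$
and adding $1/L$ to their right sides.\footnote{For $i=0$ the condition is
$\dist(z,z')\le1/L$.} For some $L$, (\ref{list}) also holds with $V_i^L$.
Otherwise there would be, for each $L$, a point $z\in K$ and a fixed excessive
number of points of $K\cap V_i^L(z)$ with distinct words. Since $K$ is compact
and words of length $N$ are locally constant on $K$, a limit as $L\to\infty$
would contradict (\ref{list}).

As $\nu$ is mixing, $S^N$ is ergodic. By the ergodic, Shannon--McMillan--Breiman
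and Egorov theorems there is $\Gamma\subset K$, with $\nu(\Gamma)>\frac12$, on
which $L_n\to\nu$ uniformly and the following holds. Each $y\in\Gamma$ is outside
$K$ at no more than $3\ve n/N+C$ of the times $0,N,2N,\ldots<n$, and its word
$w$ of length $n$ satisfies
\begin{equation}\label{smb}
\pi(w)\le Ce^{-n(h-\ve)},\qquad \varphi_n(w)\le n\sum_id_i\lambda_i+\ve n+C.
\end{equation}
This proves the first inequality of the lemma.
\*

{\it Step 3: counting the cylinders that meet $B$.} Let $n\le t/\kappa+1$, and
let $Y$ be the set of $y\in\Gamma$ whose cylinder of length $n$ meets $B$. For a
time $j$ let $i=i(j)$ be the number of indices $l$ with $\lambda_lj>t$. Call a
multiple $j$ of $N$ {\it regular} if
$$L_1\le j\le n-L_1,\qquad (\lambda_{i+1}+\alpha\ve)j\le t-L_1,$$
where $L_1$ is a large constant. A multiple of $N$ below $n$ can fail to be
regular only if it is within $O(\ve)t+C$ of $0$, of $n$, or of some
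$t/\lambda_l$.

Let $j$ be regular, let $y,y'\in Y$ have the same first $j$ symbols, and let
$S^jy\in K$. Pick $x,x'\in B$ in their cylinders of length $n$, and apply
(\ref{sep}) with $z=y$. By (M1), the distances from $S^kx$ to $S^ky$ and from
$S^kx'$ to $S^ky'$ are at most $C(e^{-ck}+e^{-c(n-k)})$. If $L_1$ is large
enough, these two errors and the last term of (\ref{sep}) add up to less than
$1/L$ for $j-L\le k\le j$. Therefore $S^jy'\in V_i^L(S^jy)$.

Sort the points of $Y$ according to the set of multiples of $N$, below $n$, at
which they are in $K$. There are at most $2e^{\ve n}$ classes. Within a class,
fix the first $j$ symbols. If $j$ is regular and is a time of visit to $K$, the
next $N$ symbols can take at most $e^{N(h_{i(j)}+O(\ve))}$ values, by Step 2. At
the other times, which number $O(\ve)t/N+C$, they can take at most $R^N$ values.
Moreover
$$\sum_{j<n}h_{i(j)}=\sum_l\gamma_l\lambda_l\,\#\{j<n:\lambda_lj>t\}
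\le hn-\sum_l\gamma_l\min(\lambda_ln,t)+C .$$
Multiplying the numbers of choices and using (\ref{smb}),
\begin{equation}\label{count}
\sum_{|w|=n,\ [w]\cap B\ne\emptyset}\pi(w)\le
C\exp\Big(-\sum_l\gamma_l\min(\lambda_ln,t)+O(\ve)t\Big).
\end{equation}

{\it Step 4: conclusion.} Let $n\le t/\kappa+1$. Combine (\ref{slice}),
(\ref{smb}) and (\ref{count}), and use
$\lambda n-\max(\lambda n,t)=\min(\lambda n,t)-t$. The result is
$$\int_BG_n\,d\vol^u\le C\exp\Big(-d^ut+\sum_l(d_l-\gamma_l)\min(\lambda_ln,t)
+O(\ve)t\Big).$$
Since $\gamma_l\le d_l$, the sum in the exponent is at most $\Delta t$.

For larger $n$, by (M2) the integral is at most $C\sum\pi(w)$, summed over the
cylinders that meet $B$. This sum can only increase if the words are shortened
to length $n'=\lceil t/\kappa\rceil$. As $\lambda_ln'\ge t$ for all $l$,
(\ref{count}) bounds it by $Ce^{-t(d^u-\Delta-O(\ve))}$. \hfill$\square$

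\section{Fluctuations that are seen}
\label{sec5}

To reach almost every placement, the motion is left unconstrained for $k$ steps
before the weights $\pi(w)$ are imposed. The resulting density is uniform at
large scales and has the concentration of $G_n$ at small ones.
\*

\0{\bf Lemma 2:} {\it Let $D>\Delta(\nu)$ and let $\ve$ be small. There are a
probability $\rho'\le C\rho$ and a constant $k_*$ such that, for all $k,n$, some
function $F$ satisfies
$$0\le F\le C\,G_n\circ S^{k+k_*},\qquad
\E\,\Big|\int F\,d\rho'_\theta-1\Big|^2\le Ce^{-ck}.$$
The constants do not depend on $k,n$.}
\*

\0{\it Proof.} Let $Q$ run over the cells obtained by fixing the symbols at
times $-k,\dots,k$. Their diameters are at most $\eta=Ce^{-ck}$. The Markov
partition is mixing, so any two symbols can be joined by a word of a fixed
length $k_*-1$. For each $Q$ and each $w$ of length $n$ choose such a connecting
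word. Let $Q_w\subset Q$ be the set of points whose symbols after time $k$ are
the connecting word followed by $w$. Define
$$F=\sum_{Q,w}\pi(w)\,\frac{\vol(Q)}{\vol(Q_w)}\,1_{Q_w}.$$
Then $\int_QF\,d\vol=\vol(Q)$. By (M2) and (M3),
$\vol(Q_w)\asymp\vol(Q)e^{-\varphi_n(w)}$, which gives the first assertion.

Let $\Delta'=\Delta+O(\ve)$ be the exponent in Lemma 1, let $k'=k+k_*$, and let
$B$ be an unstable ball of radius $r$. Cover $S^{k'}B$ by unstable balls $B_j$ of
radius $r$, centered in $S^{k'}B$ and with bounded overlap. On each $B_j$ the
mean of $G_n$ is at most $Cr^{-\Delta'}$, and the leaf Jacobian of $S^{-k'}$ is
constant up to a bounded factor. The sets $S^{-k'}B_j$ lie in the ball concentric
with $B$ of radius $2r$. Summing over $j$ gives
$\int_BF\,d\vol^u\le Cr^{d^u-\Delta'}$. By (M3), for all balls of $\FF$,
\begin{equation}\label{frost}
\int_{B(x,r)}F\,d\vol\le Cr^{d-\Delta'}.
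\end{equation}

Choose $\Delta'<a'<a<\min(D,d)$, and let $\rho'$ be a normalized restriction of
$\rho$ with finite $a$-energy. Let $\zeta$ be a smooth function with compact
support in $U$, equal to $1$ on $\supp\rho_\theta$ for all $\theta\in\supp\Prob$.
Put $H=\zeta\,(F-1)$, so that the quantity to be estimated is
$\E|\int H(\Phi(\omega)+A\omega+b)\,d\rho'|^2$.

Bound $\Prob$ by a multiple of the standard Gaussian measure in $A$ times Lebesgue
measure in $b$. Apply Plancherel's identity in $b$ and then integrate over $A$.
This gives
\begin{align*}
\E\,\Big|\int F\,d\rho'_\theta-1\Big|^2
&\le C\int|\widehat H(\xi)|^2\iint e^{-|\xi|^2|\omega-\omega'|^2/2}
\,d\rho'd\rho'\,d\xi\\
&\le C\int|\widehat H(\xi)|^2\min(1,|\xi|^{-a})\,d\xi .
\end{align*}
Now $F-1$ has mean zero on each $Q$, and $L^1$ norm at most $2$. So
$|\widehat H(\xi)|\le C\eta(1+|\xi|)$, and the frequencies
$|\xi|\le\eta^{-1/(d+2)}$ contribute at most $C\eta$. By the Fourier formula for
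the Riesz kernel and by (\ref{frost}),
$$\int|\widehat H(\xi)|^2|\xi|^{-a'}d\xi\le
C\iint\frac{|H(x)||H(y)|}{|x-y|^{d-a'}}\,dx\,dy\le C .$$
So the other frequencies contribute at most $C\eta^{(a-a')/(d+2)}$.
\hfill$\square$
\*

\0{\bf Proposition 1:} {\it For almost every $\theta$ the following holds. If
$\nu$ is mixing, has full support and has $\Delta(\nu)<D$, and $\OO$ is a
neighborhood of $\nu$, then}
$$\liminf_{n\to\infty}\frac1n\log\rho_\theta\{x:L_n(S^{T_n}x)\in\OO\}\ge-J(\nu).$$

\0{\it Proof.} Fix $\nu$ and $\ve$, and take $k=T_n+\lceil\ve n\rceil$ in Lemma 2.
By the Chebyshev inequality and the Borel--Cantelli lemma, almost surely
$\int F\,d\rho'_\theta\ge\frac12$ for all large $n$.

If $F(x)>0$, then $S^{k+k_*}x$ shares $n$ symbols with a point of $\Gamma$. So
$L_n(S^{T_n}x)$ is within Kantorovich distance $O(\ve)+o(1)$ of $\nu$. Since
$F\le Ce^{n(J+O(\ve))}$, the set of such $x$ has $\rho_\theta$-measure at least
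$c\,e^{-n(J+O(\ve))}$. Let $\ve\to0$ along a sequence. Countably many choices of
$\Prob$ cover all placements. Finally, it suffices to treat countably many $\nu$,
chosen so that the pairs $(\nu,J(\nu))$ are dense among the eligible pairs.
\hfill$\square$

\section{Fluctuations that are missed}
\label{sec6}

For each $\omega$ the point $\Phi_\theta(\omega)$ has a bounded density under
$\Prob$. Also, for $D'>D$, the support of $\rho$ is covered by $Cr^{-D'}$ sets
whose images under each $\Phi_\theta$ have diameter less than $r$. So for any set
$E$, with $r$-neighborhood $E^r$,
\begin{equation}\label{hit}
\E\,\rho_\theta(E)\le C\vol(E),\qquad
\Prob(\supp\rho_\theta\text{ meets }E)\le Cr^{-D'}\vol(E^r).
\end{equation}

\0{\bf Proposition 2:} {\it For almost every $\theta$ and all closed sets $\KK$ of
probabilities,
$$\limsup_{n\to\infty}\frac1n\log\rho_\theta\{x:L_n(S^{T_n}x)\in\KK\}
\le-\inf_{\nu\in\KK}J(\nu).$$
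If $T_n=0$, the infimum can be restricted to the invariant $\nu\in\KK$ with
$\Delta_L(\nu)\le D$.}
\*

\0{\it Proof.} By (M1), (M2) and the large deviation bound for the volume,
\begin{equation}\label{ldp}
\limsup_{n\to\infty}\frac1n\log
\sum_{[w]\text{ meets }\{L_n\in\KK\}}e^{-\varphi_n(w)}\le-\inf_\KK J .
\end{equation}
By (M2), $\vol(S^{-T}[w])\le Ce^{-\varphi_n(w)}$ uniformly in $T$. The first
bound in (\ref{hit}), Markov's inequality and the Borel--Cantelli lemma give the
first claim for each fixed $\KK$. It follows for all $\KK$ at once by using a
countable base of neighborhoods, compactness and the lower semicontinuity of $J$.

For the second claim it is enough, by the same compactness argument, to prove the
following. Every invariant $\nu$ with $\Delta_L(\nu)>D$ has a neighborhood $\UU$
such that, almost surely, $\supp\rho_\theta$ misses $\{L_n\in\UU\}$ for all large
$n$. The covering used for this is that of Douady and Oesterl\'e, \cite{DO80}.

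Take $D<D'<\Delta_L(\nu)$ and $l=\lfloor D'\rfloor$. Let
$\chi_1\ge\dots\ge\chi_{d^u}>1$ be the singular values of $DS^N|_{E^u}$, and put
$$\psi=\log\big(\chi_1\cdots\chi_l\,\chi_{l+1}^{D'-l}\big).$$
As $N\to\infty$, $\frac1N\int\psi\,d\nu$ tends to $\Lambda_{D'}(\nu)$, which is
also its infimum, and $\Lambda_{D'}(\nu)<J(\nu)$. The inverse of $DS^N|_{E^u}$
sends a unit ball to an ellipsoid. This ellipsoid is covered by
$C_1\prod_{i>l+1}(\chi_{l+1}/\chi_i)$ balls of radius $1/\chi_{l+1}$, with $C_1$
independent of $N$. The number of these balls times the power $d^u-D'$ of their
radius equals $C_1e^{\psi-\varphi_N}$. By uniform continuity the same covering
applies, with a larger $C_1$, to $S^{-N}$ on any unstable ball lying within a
small distance $r_N$ of the point where the $\chi_i$ are computed.

Fix $\ve>0$. Take $N$ with $C_1^{1/N}\le e^\ve$, and a small closed neighborhood
$\UU$ of $\nu$ on which $\frac1N\int\psi<\Lambda_{D'}(\nu)+\ve$ and
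$J>J(\nu)-\ve$. Let $x\in[w]$ have $L_n(x)\in\UU$. Averaging over the $N$ possible
offsets shows that, for some offset $o<N$,
$$\sum_{j:\ o+jN<n}\psi(S^{o+jN}x)\le n(\Lambda_{D'}(\nu)+\ve)+C .$$

In any local unstable manifold, consider the points that stay within a fixed
small distance of the orbit of $x$ for $n$ steps. Cover their images at time $n$
by a bounded number of balls of radius $r_N/2$, and pull the cover back, $N$ steps
at a time. By (M1) the covering estimate applies along the orbit of $x$ in all but
a bounded number of the blocks, and those blocks cost a constant factor. One gets
$\NN$ balls of a radius $r=r(w)$, with
$$\NN\,r^{d^u-D'}\le Ce^{-\varphi_n(w)+n(\Lambda_{D'}(\nu)+2\ve)} .$$

Let $x'$ be within $r$ of a point of $[w]$. Slide that point along its stable
manifold onto the unstable manifold of $x'$. It lands within $Cr$ of $x'$, and it
still stays close to the orbit of $x$ for $n$ steps. So by (M3),
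$\vol([w]^r)\le C\NN r^{d^u}$. Now apply (\ref{hit}) to each cylinder and sum with
(\ref{ldp}):
$$\Prob(\supp\rho_\theta\text{ meets }\{L_n\in\UU\})\le
Ce^{-n(J(\nu)-\Lambda_{D'}(\nu)-4\ve)} .$$
For small $\ve$ this is summable in $n$. \hfill$\square$
\*

Neither proposition uses time reversal. The three theorems now follow.
\*

\0{\it Proof of Theorem 1.} Proposition 1 with $\nu=\mu_p$ gives the lower bound
$s(p)$, and Proposition 2 gives the same upper bound. The symmetry is then
(\ref{FT}). For $p=\pm1$ the two defects are $0$ and $\Delta_*$. For $|p|\le1$
concavity gives $s(p)\ge s(-1)=-\media\sigma$, so that
$\Delta(\mu_p)\le-s(p)/\kappa\le\media\sigma/\kappa$. \hfill$\square$
\*

\0{\it Proof of Theorem 2.} (a) The measure $e^{-\sigma_n}\vol$ is the image of
$\vol$ under $S^{-n}$. So $\E Z_n\le C$, which bounds $Z_n$ from above in
probability. For the lower bound take $\nu=\mu_-$ in Lemma 2. By (M2),
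$G_n\le Ce^{-\sigma_n}$ almost everywhere, hence $F\le C_ke^{-\sigma_n}$ with $C_k$
independent of $n$. Therefore there is $c_k>0$ such that
$\Prob(Z_n<c_k)\le Ce^{-ck}$ for all $n$, and $k$ is arbitrary.

(b) Choose $D'>D$ and $\ve>0$ with $D'+\ve<\Delta_*$. The measure $\mu_-$ has
pointwise dimension $d-\Delta_*$. So the set of points where
$\mu_-(B(x,r))\ge r^{d-\Delta_*+\ve}$ has measure $1-o(1)$ as $r\to0$. It is
covered by a union $U_r$ of at most $r^{-(d-\Delta_*+\ve)}$ open balls of radius
$3r$. By (\ref{hit}), $\supp\rho_\theta$ meets $U_r$ with probability at most
$Cr^{\Delta_*-\ve-D'}$. Since $e^{-\sigma_n}\vol\to\mu_-$ weakly, \cite{Si72},
$$\limsup_{n\to\infty}\ \E\int_{\FF\setminus U_r}e^{-\sigma_n}d\rho_\theta
\le C\mu_-(\FF\setminus U_r).$$
Both bounds tend to $0$ with $r$, so $Z_n\to0$ in probability.

(c) Theorem 1 gives $s_\theta(1)=0$. The function $\Lambda_D$ is an infimum of
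continuous functions of $\nu$. So the invariant measures with $J\le\Lambda_D$,
which are those with $\Delta_L\le D$, form a compact set. This set does not contain
$\mu_-$, the only measure with $\int\sigma\,d\nu=-\media\sigma$ and
$J(\nu)\le\media\sigma$. By lower semicontinuity, the infimum of $J$ over its part
where $\int\sigma\,d\nu$ is close enough to $-\media\sigma$ exceeds
$\media\sigma$. Proposition 2 concludes the proof. \hfill$\square$
\*

\0{\it Proof of Theorem 3.} Here $\Delta_L(\nu)=d^uJ(\nu)/\int\varphi\,d\nu$, and
this equals $\Delta(\nu)$ for ergodic $\nu$. The upper bound is therefore
Proposition 2.

Let $\nu$ satisfy $d^uJ(\nu)\le D\int\varphi\,d\nu$. Since $J$ is affine and
$J(\mu_+)=0$, the measure $(1-\tau)\nu+\tau\mu_+$ satisfies the strict inequality
for $0<\tau<1$. A lift of it to the symbolic space gives positive weight to every
word. The Markov approximations of this lift are therefore mixing and of full
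support, and they converge to it together with their entropies. The coding is
finite to one and so preserves entropy. Hence their images in $\FF$ eventually have
defect less than $D$. Proposition 1 applied to them, followed by $\tau\to0$, gives
the lower bound. The last assertion holds because $\mu_p$ is the only minimizer in
the definition of $s(p)$. \hfill$\square$

\section{Precision and entropy}

The threshold has a second meaning. Since $\mu_+$ has pointwise dimension
$d-\Delta_*$, the number $\NN(r)$ of cells of size $r$ needed to carry a fixed
fraction of it satisfies
$$\log\NN(r)=(d-\Delta_*+o(1))\log(1/r).$$
In \cite{Ga19} it is argued that such a count changes with the precision by an
amount that depends on the state, and that this stands in the way of an entropy
function out of equilibrium. By Theorems 1 and 2, the coefficient $\Delta_*$ of
that dependence is also the dimension that a protocol needs in order to see the
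reversed motions with their correct weight.

As an illustration take $N$ uncoupled copies of a reversible Anosov map of the
torus ${\mathbb T}^2$, with SRB exponents $\lambda^u$ and $-\lambda^s$. The
measure $\mu_-$ has a single positive exponent, so
$$\Delta_*=d-d_{KY}=N\Big(1-\frac{\lambda^u}{\lambda^s}\Big).$$
The relation at $p=1$ holds for almost every smooth protocol with more than
$\Delta_*$ independent uniform controls. With fewer controls, and no waiting time,
it almost surely fails. Absolute continuity in phase space would require $2N$
controls, and absolute continuity along the unstable manifolds would require $N$.

Two questions are not settled here. The proofs are for maps, and flows are not
treated. And if the Kaplan--Yorke formula fails and
$d-d_{KY}\le D<d-\dim\mu_+$, the integrated relation is violated by Theorem 2(b),
but it has not been shown that the violation is exponentially large in $n$.

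\end{document}
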